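\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\CG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\CW}{\mathcal W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bl}{\boldsymbol\ell}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Lift}{Lift}

\begin{document}
\begin{center}
{\large\bf Generalized Kac-Moody superalgebras with continuous symmetry\\ from CHL dyons}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

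\begin{abstract}
We construct a generalized Kac-Moody (GKM) superalgebra with an action of $SO(10)$ and compute its twisted denominator for every group element $g$. The answer is $\tan(\sqrt d\,A)/\sqrt d$, where $d=\det(1-g)$ and $A$ is an explicit additive lift of index $1/2$. This five-parameter family contains the square roots of the CHL modular forms at $N=1,2,3,5$. It also contains the weight zero form at $N=11$, for which no additive formula was known. Exactly $419$ members of the family have integer Fourier coefficients. Each of these is a meromorphic Siegel modular form and is the denominator of a GKM superalgebra with the same real roots as the superalgebra of Gritsenko and Nikulin. At $N=7$, where there is no square root, we obtain a GKM superalgebra of rank four whose denominator restricts to the CHL form itself.
\end{abstract}

\section{Introduction}

Exact degeneracies of $1/4$-BPS dyons in $\mathcal N=4$ string theories are obtained from genus-two Siegel modular forms, and these forms are often tied to infinite-dimensional Lie superalgebras. For the heterotic string on $T^6$ the relevant form is $\Phi_{10}$ \cite{DVV}. Its square root $\Delta_5$ is the denominator of a GKM superalgebra $\CG_1$ \cite{GN}, whose three real simple roots have the Cartan matrix known as $A_{1,II}$. In the CHL $\BZ_N$-orbifolds, dyons are counted by a modular transform of a form $\Phi_k$ of level $N$ and weight $k=\frac{24}{N+1}-2$ \cite{JS}.

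Govindarajan and Gopala Krishna \cite{GK} gave evidence that for $N=2,3$, and possibly for $N=5$, the square root $\Delta_{k/2}$ of $\Phi_k$ is an additive lift and is the denominator of a GKM superalgebra $\CG_N$ with the same Cartan matrix. They proposed to view the $\CG_N$ as twists of $\CG_1$. They found that the construction fails at $N=7$, and they raised the question of $N=11$.

Several of these points have since been settled. Cl\'ery and Gritsenko \cite{CG} proved the equality of sum and product for $N=2,3$. Govindarajan and Samanta \cite{GS} attached superalgebras to nine cycle shapes of $L_2(11)$, including those for $N=5$ and $N=11$, but had no additive formula at $N=11$. Wang and Williams \cite{WW2} determined which of the products attached to $M_{24}$ are additive lifts of positive weight, and which have square roots. In particular $\Phi_1$, at $N=7$, has no meromorphic square root. In weight zero, Eguchi and Hikami \cite{EH} conjectured a formula for $\Phi_0$, the square of the $N=11$ denominator.

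In this paper we replace the list of separate denominator identities by one identity with five continuous parameters. For $g\in SO(10)$, let $d_g=\det(1-g)$, and let $A_g$ be the additive lift, defined in \eqref{Ag}, of
\begin{equation}\label{seed}
\psi_g=q^{1/2}(r^{1/2}-r^{-1/2})\prod_{n\ge1}(1-q^nr)(1-q^nr^{-1})\det(1-q^ng)\ .
\end{equation}
We prove the following.
\begin{enumerate}
\item There is a GKM superalgebra $\CG$, with Cartan matrix $A_{1,II}$ for its real simple roots, on which $SO(10)$ acts by automorphisms. For every $g$ its twisted denominator is (Theorem \ref{main})
\begin{equation}\label{tan}
\Delta_g=\frac{\tan\big(\sqrt{d_g}\,A_g\big)}{\sqrt{d_g}}
=A_g+\frac{d_g}{3}A_g^3+\frac{2d_g^2}{15}A_g^5+\cdots\ .
\end{equation}
\item Exactly $419$ of the series $\Delta_g$ have integer coefficients. Each is a meromorphic Siegel modular form and is the ordinary denominator of a GKM superalgebra $\CG_g$ with the same real roots (Theorem \ref{orbifolds}).
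\item The forms $\Delta_{k/2}$ of \cite{GK} occur with $d_g=0$, which explains why they are additive lifts. The case $N=11$ has $d_g=11$, and \eqref{tan} supplies its missing sum side. The conjecture of \cite{EH} for $\Phi_0$ follows as well (Corollary \ref{chl}).
\item There is a GKM superalgebra $\CG_7$ of rank four whose denominator, restricted to a hyperplane, is $\Phi_1$ (Theorem \ref{seven}).
\end{enumerate}

The closest earlier identities in several variables have positive weight. They are those of the $4A_1$ tower \cite{Gr,CG2}, which are limits of ours, and the $D_{11}$ identity of Wang and Williams \cite{WW1}, which we use for $N=7$ only. Our multiplicative seed is a specialization of the free-fermion expression that Duncan and Mack-Crane \cite{DM} used for K3 twining genera. The use of the symmetry $q\leftrightarrow s$ to constrain a leading Fourier-Jacobi coefficient is due to Aoki \cite{Aoki}. The passage from a product to a superalgebra is an equivariant form of the automorphic correction of \cite{GN}, and twisted denominators go back to \cite{Bor92}.

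The paper is arranged as follows. Section 2 recalls the CHL forms. Section 3 describes the two root systems that we need and the denominator formula in the presence of a symmetry group. Section 4 contains the main results, and section 5 concludes. Appendix A collects facts on theta functions and Hecke operators, appendix B proves modularity, and appendix C gives the first terms at $N=11$.

\section{Background on the CHL modular forms}

Write $e(x)=e^{2\pi ix}$. For $\mathbf Z=\left(\begin{smallmatrix}\tau&z\\ z&\sigma\end{smallmatrix}\right)\in\BH_2$, put $q=e(\tau)$, $r=e(z)$ and $s=e(\sigma)$. The odd theta function is
\[
\vartheta(\tau,z)=q^{1/8}(r^{1/2}-r^{-1/2})\prod_{n\ge1}(1-q^n)(1-q^nr)(1-q^nr^{-1})\ .
\]
Let $N\in\{1,2,3,5,7,11\}$, so that $k=10,6,4,2,1,0$ respectively. Set
\[
\phi_{k,1}=\vartheta(\tau,z)^2\,\eta(\tau)^{k-4}\eta(N\tau)^{k+2}=\sum b(n,\ell)\,q^nr^\ell\ ,
\]
\begin{equation}\label{JSlift}
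\Lift(\phi_{k,1})=\sum_{n,m\ge1,\ \ell\in\BZ}\ \sum_{a|(n,\ell,m)}\varepsilon(a)\,a^{k-1}\,
b\big(\tfrac{nm}{a^2},\tfrac{\ell}{a}\big)\,q^nr^\ell s^m\ .
\end{equation}
Here $\varepsilon$ is the principal character modulo $N$, except that $\varepsilon(a)=\left(\frac a7\right)$ for $N=7$. For $N\le7$, the series \eqref{JSlift} is the form $\Phi_k$ of Jatkar and Sen \cite{JS}, in the normalization of \cite{GK}. For $N=11$, we write $\Phi_0$ for the infinite product attached to the class 11A of $M_{24}$ \cite{EH}.

For even $k$, write
\[
\psi_{k/2,1/2}=\vartheta(\tau,z)\,\eta(\tau)^{k/2-2}\eta(N\tau)^{k/2+1}=\sum f_N(n,\ell)\,q^{n/2}r^{\ell/2}\ ,
\]
\begin{equation}\label{GKlift}
A^{(N)}=\sum_{\substack{n,\ell,m\ \mathrm{odd}\\ n,m>0}}\ \sum_{a|(n,\ell,m)}\chi(a)\,a^{k/2-1}\,
f_N\big(\tfrac{nm}{a^2},\tfrac{\ell}{a}\big)\,q^{n/2}r^{\ell/2}s^{m/2}\ .
\end{equation}
Here $\chi$ is principal modulo $N$ for $N=1,2,5$, and $\chi(a)=\left(\frac aN\right)$ for $N=3,11$. For $N\le5$, the series $A^{(N)}$ is the form $\Delta_{k/2}$ of \cite{GK}. The series $A^{(11)}$ has fractional coefficients (appendix C), so it cannot be a denominator.

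\section{Generalized Kac-Moody superalgebras}

\subsection{Two Weyl chambers}\label{chambers}

We use two integral Lorentzian lattices $\Lambda$. In each, the \emph{real roots} are the vectors of norm $2$, and the Weyl group $\CW$ is generated by their reflections.

\paragraph{Rank three.} Let $\Lambda=\BZ^3$. For $\alpha=(n,\ell,m)$, put $(\alpha,\alpha)=2\ell^2-8nm$ and $X^\alpha=q^nr^\ell s^m$. A chamber for $\CW$ is $\CC=\{0\le\ell\le2\min(n,m)\}$ \cite{GN}. Its simple roots $\delta_i$ are $(1,1,0)$, $(0,-1,0)$ and $(0,1,1)$. Their Gram matrix is $A_{1,II}$, with $2$ on the diagonal and $-2$ elsewhere. We set $\rho=(\frac12,\frac12,\frac12)$.

\paragraph{Rank four.} Let $\Lambda$ consist of the vectors $\alpha=(n,\ell_1,\ell_2,m)$ with $n,m\in\BZ$ and $(\ell_1,\ell_2)\in\BZ^2\cup(\BZ+\frac12)^2$. Put
\[
(\alpha,\alpha)=2\ell_1^2+2\ell_2^2-4nm\ ,\qquad X^\alpha=q^nr_1^{\ell_1}r_2^{\ell_2}s^m\ ,\qquad
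\rho=(1,\tfrac12,\tfrac12,1)\ .
\]
The cone $\CC=\{0\le\ell_1,\ell_2\le\min(n,m)\}$ is cut out by $(\,\cdot\,,\delta_i)\le0$ for the six real roots
\begin{equation}\label{hexagon}
(0,-1,0,0),\ (1,1,0,0),\ (0,0,1,1),\ (0,0,-1,0),\ (1,0,1,0),\ (0,1,0,1)\ .
\end{equation}
Cyclically adjacent roots in this list have inner product $-2$, and the other pairs are orthogonal.

To see that $\CC$ is a chamber, note that it is spanned by $(1,0,0,0)$, $(0,0,0,1)$, $(1,1,1,1)$, $(1,1,0,1)$ and $(1,0,1,1)$. A real root has integers $\ell_i$ with $\ell_1^2+\ell_2^2=2nm+1$. If $n=m=0$, it appears in \eqref{hexagon} up to sign. Otherwise we may change its sign so that $n,m\ge0$ and $n+m\ge1$. Then $\ell_i^2\le(n+m)^2$ and $(\ell_1+\ell_2)^2\le4nm+2<(n+m+1)^2$. These inequalities say that the root pairs non-positively with the five spanning vectors. Hence no mirror meets the interior of $\CC$.

\medskip
In both cases $\CC$ lies in the closed forward light-cone, and $(\rho,\delta_i)=-1$ for all $i$. We call $-(\alpha,\rho)$ the \emph{height} of $\alpha$. Let $L_+$ be the set of lattice vectors of positive height whose norm is either $2$ or at most $0$. Only finitely many of them lie below a given height. The reflection $w_i$ in $\delta_i$ permutes $L_+\setminus\{\delta_i\}$.

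\subsection{The twisted denominator formula}

Let $G$ be a compact Lie group. Choose a finite-dimensional $\BZ_2$-graded $G$-module $V_\mu$ for each non-zero $\mu\in\CC\cap\Lambda$. Let $V_{\delta_i}=\BC e_i$ be even with trivial action. The associated GKM superalgebra is generated by the abelian algebra $\mathfrak h=\Lambda\otimes\BC$, the spaces $V_\alpha$ and their duals. For $h\in\mathfrak h$, $v\in V_\alpha$ and $v^*\in V_\beta^*$, the relations are
\begin{gather*}
[h,v]=(h,\alpha)v\ ,\qquad [h,v^*]=-(h,\beta)v^*\ ,\qquad [v,v^*]=\delta_{\alpha\beta}\,v^*(v)\,\alpha\ ,\\
(\mathrm{ad}\,e_i)^{1-(\delta_i,\beta)}V_\beta=0\quad(\beta\ne\delta_i)\ ,\qquad
[V_\alpha,V_\beta]=0\quad\text{if }(\alpha,\beta)=0\ ,
\end{gather*}
together with the duals of the last line. The relations are $G$-invariant, so $G$ acts by automorphisms. For a graded module, or more generally a virtual character $K$, put
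\[
\sdet(1-gT\,|\,K)=\exp\Big(-\sum_{a\ge1}K(g^a)\,T^a/a\Big)\ ,
\]
where $K(g)$ denotes the supertrace. The \emph{twisted denominator} is the left side of
\begin{equation}\label{WKB}
X^\rho\prod_{\alpha>0}\sdet(1-gX^\alpha\,|\,\CG_\alpha)=\sum_{w\in\CW}\det(w)\,w\big(X^\rho S_g\big)\ .
\end{equation}
Here $\CG_\alpha$ is the root space, and
\begin{equation}\label{S}
S_g=1-\sum_{(\mu,\mu)<0}\str(g|V_\mu)\,X^\mu
+\sum_{\mu_0}\Big(\prod_{t\ge1}\sdet(1-gX^{t\mu_0}|V_{t\mu_0})-1\Big)\ ,
\end{equation}
with $\mu_0$ running over the primitive light-like vectors of $\CC$. The \emph{denominator} is the case $g=1$.

Equation \eqref{WKB} is a specialization of the Weyl-Kac-Borcherds superdenominator formula \cite{Bor88,Ray,GN}. That formula has one variable for each vector in a homogeneous basis of the $V_\alpha$. Its correction term runs over collections of pairwise orthogonal imaginary simple roots, in which only odd light-like ones may be repeated, with a factor $-1$ for each even member. Choose bases of eigenvectors of $g$, and replace each variable by $X^\alpha$ times the eigenvalue. This commutes with $\CW$ because $g$ fixes the $e_i$. Two non-zero vectors of $\CC$ are orthogonal only if they are light-like and proportional, so the correction term becomes \eqref{S}.

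\subsection{Automorphic corrections with symmetry}

\begin{prop}\label{correction}
For $\alpha\in L_+$, let $K(\alpha)$ be a virtual character of $G$. Suppose that $K=1$ on real roots, and that $K$ is $\CW$-invariant on the rest of $L_+$. Put
\[
D_g=X^\rho\prod_{\alpha\in L_+}\sdet(1-gX^\alpha\,|\,K(\alpha))\ .
\]
\begin{enumerate}
\item[(a)] There is a GKM superalgebra with real simple roots $\delta_i$ and an action of $G$, whose twisted denominators are the $D_g$. Its root spaces have supercharacters $K(\alpha)$.
\item[(b)] If $g$ has finite order and all $K(\alpha)(g^j)$ are rational, then $D_g$ is also the ordinary denominator of a GKM superalgebra with real simple roots $\delta_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Regard $D$ as a series whose coefficients are virtual characters. Since $w_i\rho=\rho+\delta_i$, the reflection $w_i$ changes the sign of $X^\rho(1-X^{\delta_i})$. It permutes the other factors, so $D$ is anti-invariant under $\CW$.

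In a $\CW$-orbit that occurs in $D$, take $\lambda$ of least height. Minimality gives $(\lambda,\delta_i)\le0$, and anti-invariance excludes equality. These inner products are integers, so $\lambda-\rho\in\CC\cap\Lambda$. Therefore
\[
D=\sum_{w\in\CW}\det(w)\,w\Big(X^\rho\sum_{\mu\in\CC\cap\Lambda}\beta(\mu)X^\mu\Big)\ ,
\]
where the $\beta(\mu)$ are virtual characters and $\beta(0)=1$. For time-like $\mu$, choose $V_\mu$ with supercharacter $-\beta(\mu)$. On each light-like ray, solve
\[
\prod_{t\ge1}\sdet(1-gT^t|V_{t\mu_0})=\sum_{t\ge0}\beta(t\mu_0)(g)\,T^t
\]
recursively. This is possible because the coefficient of $T^t$ on the left is $-V_{t\mu_0}$ plus a virtual character built from the earlier spaces. By \eqref{WKB}, the resulting superalgebra has twisted denominators $D_g$. Taking logarithms and inducting on the height identifies the supercharacters of its root spaces.

(b) By rationality, all primitive roots of unity of a given order have the same multiplicity as eigenvalues of $g$ on $K(\alpha)$. Hence $\sdet(1-gT|K(\alpha))=\prod_j(1-T^j)^{c_j(\alpha)}$ with integers $c_j(\alpha)$. For a real root this is just $1-T$. Thus $D_g=X^\rho\prod_{\gamma\in L_+}(1-X^\gamma)^{c(\gamma)}$ with $c(\gamma)=\sum_{j\alpha=\gamma}c_j(\alpha)$. These exponents satisfy the hypotheses of (a) for the trivial group.
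\end{proof}

\section{Denominator formulae for $\Delta_g(\mathbf Z)$}

\subsection{Constructing the sum and the product}

Let $\bu=(u_0,\dots,u_5)$ with $u_0=z$, and put $x_j=e(u_j)$ and $\bx^{\bl}=\prod x_j^{\ell_j}$. With the even theta functions $\vartheta_2,\vartheta_3,\vartheta_4$ of appendix A, define
\begin{equation}\label{seeds}
\psi=\prod_{j=0}^5\frac{\vartheta(\tau,u_j)}{\eta(\tau)}\ ,\qquad
T_i=\prod_{j=0}^5\frac{\vartheta_i(\tau,u_j)}{\eta(\tau)}\ ,\qquad
\phi=\frac{T_3^2-T_4^2-T_2^2+\psi^2}{4}\ .
\end{equation}
Write $\psi=\sum f(n,\bl)\,q^{n/2}\bx^{\bl/2}$, where $n$ and all $\ell_j$ are odd, and $\phi=\sum c(n,\bl)\,q^n\bx^{\bl}$. The exponents of $\phi$ are integers, with $n\ge0$.

\begin{lemma}\label{coeffs}
The $c(n,\bl)$ are integers, invariant under permutations and sign changes of the $\ell_j$. Moreover:
\begin{enumerate}
\item[(i)] $\phi=\sum_j(x_j+x_j^{-1})+O(q)$.
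\item[(ii)] If $f(n,\bl)$, $c(n,\bl)$ or the coefficient of $q^n\bx^{\bl}$ in $\psi^2$ is non-zero, then $\sum\ell_j^2\le4n+2$.
\item[(iii)] For $\mathbf 1=(1,\dots,1)$, one has $f(1,\mathbf 1)=1$ and $c(1,\mathbf 1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $2$ we have $T_3\equiv T_4$ and $T_2\equiv\psi$, so the corresponding squares agree modulo $4$. Each square is symmetric and is even in every $u_j$. Statement (i) follows from $T_{3,4}=q^{-1/4}\big(1\pm q^{1/2}\sum(x_j+x_j^{-1})+\cdots\big)$, since $T_2^2$ and $\psi^2$ are $O(q)$.

In $\vartheta$, the power $x^{\ell/2}$ comes with $q^{\ell^2/8}$. In the square of any of the four theta functions, $x^\ell$ comes with a power of $q$ that is at least $\ell^2/4$. Dividing by $\eta^6$ or $\eta^{12}$ gives (ii).

The value of $f(1,\mathbf 1)$ is read from the leading term of $\psi$. The monomial $q\,\bx^{\mathbf 1}$ has coefficient $1$ in both $T_2^2$ and $\psi^2$. It is absent from $T_3^2$ and $T_4^2$, where $\bx^{\mathbf 1}$ first occurs at order $q^{5/2}$. This gives (iii).
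\end{proof}

We now form a product and two sums:
\begin{align}
P&=(qs)^{1/2}\prod_{j=0}^5(x_j^{1/2}-x_j^{-1/2})\prod_{\substack{n,m\ge0\\(n,m)\ne(0,0)}}\ \prod_{\bl}
\big(1-q^n\bx^{\bl}s^m\big)^{c(nm,\bl)}\ ,\label{P}\\
M&=\sum_{n,m>0\ \mathrm{odd}}\ \sum_{\bl}f(nm,\bl)\,\artanh\big(q^{n/2}\bx^{\bl/2}s^{m/2}\big)\ ,\label{M}\\
L&=-\sum_{n,m>0}\ \sum_{\bl}\tilde f(nm,\bl)\,\log\big(1-q^{n}\bx^{\bl}s^{m}\big)\ ,\label{L}
\end{align}
where $\psi^2=\sum\tilde f(n,\bl)\,q^n\bx^{\bl}$. These are formal series in $q^{1/2}$ and $s^{1/2}$, and all three are symmetric under $q\leftrightarrow s$. By Lemma \ref{coeffs}(i), the prefactor of $P$ and its factors with $m=0$ multiply to $s^{1/2}\psi$. In terms of the Hecke operators $V_m$ of appendix A,
\begin{equation}\label{FJ}
P=s^{1/2}\psi\,\exp\Big(-\sum_{m\ge1}s^m\,\phi|V_m\Big),\quad
M=\sum_{m\ \mathrm{odd}}s^{m/2}\,\psi|V_m\ ,\quad
L=\sum_{m\ge1}s^m\,\psi^2|V_m\ .
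\end{equation}

\subsection{Relating the sum and the product}

\begin{theorem}\label{identity}
$P=\tanh M$ and $P^2=1-e^{-L}$.
\end{theorem}

The proof rests on the fact that a symmetric series of weight zero is determined by very few of its coefficients. Let $J_m$ be the space of holomorphic functions $F$ on $\BH\times\BC^6$, with no negative powers of $q$, such that $F/\psi^m$ is invariant under
\[
(\tau,\bu)\mapsto\Big(\frac{a\tau+b}{c\tau+d},\frac{\bu}{c\tau+d}\Big)\ ,\qquad
\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\BZ)\ ,
\]
and under translations of each $u_j$ by $\BZ\tau+\BZ$. Clearly $J_mJ_{m'}\subset J_{m+m'}$.

\begin{lemma}\label{rigid}
If $F\in J_m$ is divisible by $q^{m/2}$, then $F$ is a constant multiple of $\psi^m$.
\end{lemma}

\begin{proof}
The function $H=F/\psi^m$ is elliptic in each $u_j$, with poles only where some $u_j$ is a lattice point. Expand $H=\sum H_{\mathbf k}(\tau)\prod u_j^{k_j}$ about $\bu=0$. Each $H_{\mathbf k}$ is holomorphic on $\BH$ and transforms with weight $\sum k_j$ under $SL(2,\BZ)$. By hypothesis, $H$ stays bounded on the torus $|u_j|=\frac14$ as $q\to0$. Cauchy's formula then shows that $H_{\mathbf k}$ is bounded at the cusp, so it is a holomorphic modular form.

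Suppose that $H$ depends on some variable, say $u_0$. Then its leading order $k_0$ at $u_0=0$ is negative. The coefficient of $u_0^{k_0}$ is a non-zero elliptic function of $u_1$ with poles only at lattice points. Such a function cannot vanish identically along $u_1=0$, so its leading order satisfies $k_1\le0$. Continuing through the variables, we reach a non-zero $H_{\mathbf k}$ of negative weight, which is impossible. Hence $H$ is a modular form of weight zero in $\tau$ alone, and is constant.
\end{proof}

Let $\mathcal R$ be the set of series $F=\sum_{m\ge1}F_m\,s^{m/2}$, with $F_m\in J_m$, that are symmetric under $q\leftrightarrow s$. It is closed under sums, products, and substitution into power series without constant term. By \eqref{FJ} and appendix A, it contains $P$, $M$ and $L$. Put
\[
Y=(q\,s\,x_0x_1\cdots x_5)^{1/2}\ .
\]

\begin{lemma}\label{unique}
If $F\in\mathcal R$ contains none of the monomials $Y^m$, then $F=0$.
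\end{lemma}

\begin{proof}
Otherwise let $F_m$ be the first non-zero coefficient. Then $F$ is divisible by $s^{m/2}$, and by symmetry it is divisible by $q^{m/2}$. Lemma \ref{rigid} gives $F_m=C\psi^m$ with $C\ne0$. But the coefficient of $Y^m$ in $F$ is then $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Give $q^n\bx^{\bl}s^m$ the degree $3(n+m)-\sum\ell_j$, so that $Y$ has degree zero. If $n,m\ge1$ and $\sum\ell_j^2\le4nm+2$, the Cauchy-Schwarz inequality gives
\[
\Big(\sum\ell_j\Big)^2\le6(4nm+2)\le36\,nm\le9(n+m)^2\ .
\]
The degree is therefore positive unless $n=m=1$ and $\bl=\mathbf 1$, when it is zero.

By Lemma \ref{coeffs}(ii), this applies to every term of \eqref{M} and \eqref{L}, and to every factor of \eqref{P} with $nm\ge1$. The factor of \eqref{P} with $n=m=1$ and $\bl=\mathbf 1$ is absent, by (iii). The factors with $nm=0$ involve monomials of positive degree, by (i). The prefactor of $P$ is $Y\prod(1-x_j^{-1})$. Since $f(1,\mathbf 1)=\tilde f(1,\mathbf 1)=1$, we obtain, up to terms of positive degree,
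\[
P\equiv Y\ ,\qquad M\equiv\artanh Y\ ,\qquad L\equiv-\log(1-Y^2)\ .
\]
Thus $P-\tanh M$ and $P^2-1+e^{-L}$ lie in $\mathcal R$ and contain only monomials of positive degree. Both vanish by Lemma \ref{unique}.
\end{proof}

\subsection{The GKM superalgebra $\CG$}

We now treat $x_0=r$ as a coordinate on $\BH_2$, and $x_1^{\pm1},\dots,x_5^{\pm1}$ as the eigenvalues of $g\in SO(10)$. Put
\[
\kappa=\prod_{j=1}^5(x_j^{1/2}-x_j^{-1/2})\ ,\qquad
\chi_g(a)=\prod_{j=1}^5\frac{x_j^{a/2}-x_j^{-a/2}}{x_j^{1/2}-x_j^{-1/2}}\ ,
\]
where a factor of $\chi_g(a)$ with $u_j=0$ is read as $a$. Then $\kappa^2=-d_g$, and $\psi/\kappa$ is the function $\psi_g=\sum f_g(n,\ell)\,q^{n/2}r^{\ell/2}$ of \eqref{seed}. Expanding $\artanh$ in \eqref{M} shows that $M/\kappa$ equals
\begin{equation}\label{Ag}
A_g=\sum_{\substack{n,\ell,m\ \mathrm{odd}\\ n,m>0}}\ \sum_{a|(n,\ell,m)}\frac{\chi_g(a)}{a}\,
f_{g^a}\big(\tfrac{nm}{a^2},\tfrac{\ell}{a}\big)\,q^{n/2}r^{\ell/2}s^{m/2}\ .
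\end{equation}

Since $\phi$ has index one in $z$, its coefficient at $q^nr^\ell$ depends only on $4n-\ell^2$. Call this coefficient $K(4n-\ell^2)$. It is an integral Laurent polynomial in $x_1,\dots,x_5$ that is invariant under signed permutations, and so it is a virtual character of $SO(10)$. Reducing to $\ell\in\{0,1\}$ and using Lemma \ref{coeffs}(i), we find that $K(D)=0$ for $D<-1$, that $K(-1)=1$, and that $K(0)$ is the vector representation.

\begin{theorem}\label{main}
There is a GKM superalgebra $\CG$ with an action of $SO(10)$, whose real simple roots have Cartan matrix $A_{1,II}$ and whose root space at $(n,\ell,m)$ has supercharacter $K(4nm-\ell^2)$. For every $g\in SO(10)$, its twisted denominator is
\begin{equation}\label{mainformula}
\Delta_g=(qrs)^{1/2}\prod_{(n,\ell,m)\in L_+}\sdet\big(1-g\,q^nr^\ell s^m\,\big|\,K(4nm-\ell^2)\big)
=\frac{\tan(\sqrt{d_g}\,A_g)}{\sqrt{d_g}}\ .
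\end{equation}
\end{theorem}

\begin{proof}
The character $K(4nm-\ell^2)$ depends only on the norm of $(n,\ell,m)$, so Proposition \ref{correction}(a) applies to the rank three lattice. The product in \eqref{mainformula} is $P/\kappa$. By Theorem \ref{identity}, it equals $\tanh(\kappa A_g)/\kappa$, which is the right side because $\kappa^2=-d_g$. Each coefficient on either side is a Laurent polynomial in $x_1,\dots,x_5$. The identity therefore holds also where $\kappa=0$.
\end{proof}

Formula \eqref{mainformula} gives the supercharacters of all imaginary simple roots. For time-like $\mu\in\CC$, the supercharacter of $V_\mu$ is minus the coefficient of $X^{\rho+\mu}$ on the right. For the light-like vector $\mu_0=(1,0,0)$, the coefficient of $(rs)^{1/2}$ gives
\[
\prod_{t\ge1}\sdet(1-gq^t|V_{t\mu_0})=\prod_{t\ge1}\frac{\det(1-gq^t)}{1-q^t}\ .
\]
So we may take each $V_{t\mu_0}$ to consist of ten bosons in the vector representation and one fermionic singlet. The same holds on the other two light-like rays, because permutations of the $\delta_i$ preserve the product. The multiplicity $9$ found in \cite{GN} appears here as $10-1$.

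\subsection{The GKM superalgebras $\CG_g$ and $\CG_N$}

\begin{theorem}\label{orbifolds}
The series $\Delta_g$ has integer coefficients if and only if $p(t)=\det(1-tg)$ does. This gives exactly $419$ distinct series. Each of them is the denominator of a GKM superalgebra $\CG_g$ whose real simple roots have Cartan matrix $A_{1,II}$. Each is also a meromorphic Siegel modular form of weight $\frac12\dim\ker(1-g)$, with a character of order at most two, for a congruence subgroup $\Gamma_0^{(2)}(N')$.
\end{theorem}

\begin{proof}
The series $\Delta_g$ depends only on $p$. Its coefficient at $(rs)^{1/2}$ is $q^{1/2}F(q)/\prod(1-q^n)$, where $F(q)=\prod_np(q^n)$. M\"obius inversion writes $p(q)$ as a product of integer powers of the $F(q^n)$. Hence $\Delta_g$ determines $p$, and $p$ is integral whenever $\Delta_g$ is.

Conversely, let $p$ be integral. By Kronecker's theorem $g$ has finite order. The Galois group acts on $x_1,\dots,x_5$ by permutations and inversions, so every $K(D)(g^j)$ is rational. Proposition \ref{correction}(b) now gives $\CG_g$, and with it the integrality of $\Delta_g$. Modularity is proved in appendix B, where $N'$ is specified.

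The possible $p$ are the products of cyclotomic polynomials of total degree $10$ in which $1-t$ and $1+t$ occur to even powers. Counting $(1\mp t)^2$ as single factors, there are $5,4,4,5,2$ available factors of degrees $2,4,6,8,10$. The number of products is the coefficient of $y^5$ in
\[
(1-y)^{-5}(1-y^2)^{-4}(1-y^3)^{-4}(1-y^4)^{-5}(1-y^5)^{-2}\ ,
\]
namely $126+4\cdot35+4\cdot15+15\cdot5+18=419$.
\end{proof}

For $N\in\{1,2,3,5,11\}$, let $g_N\in SO(10)$ satisfy
\[
\det(1-tg_N)=(1-t)^{k/2-1}(1-t^N)^{k/2+1}\ .
\]
One may take an even permutation of eleven letters, acting on the vectors of sum zero. We write $\CG_N$ for $\CG_{g_N}$.

\begin{cor}\label{chl}
For $N=1,2,3,5$, one has $\Delta_{g_N}=\Delta_{k/2}$ and $\Delta_{k/2}^2=\Phi_k$. For $N=11$, the denominator $\Delta_0=\Delta_{g_{11}}$ of $\CG_{11}$ satisfies
\begin{equation}\label{eleven}
\Delta_0=\frac{\tan\big(\sqrt{11}\,A^{(11)}\big)}{\sqrt{11}}\ ,\qquad
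\Phi_0=\Delta_0^2=\frac{\exp\big(11\Lift(\varphi)\big)-1}{11}\ ,
\end{equation}
where $\varphi=\vartheta(\tau,z)^2\eta(\tau)^{-4}\eta(11\tau)^2$ is the seed of \eqref{JSlift} at $N=11$.
\end{cor}

\begin{proof}
Let $g=g_N$. Then $\psi_g=\psi_{k/2,1/2}$, and $k/2$ of $u_1,\dots,u_5$ may be taken to vanish. For $N=2$ the remaining two equal $\frac12$. For odd $N>1$ they are the numbers $2j/N$ with $1\le j\le\frac{N-1}2$, each taken $\frac k2+1$ times. Gauss's lemma gives
\begin{equation}\label{gauss}
\prod_{j=1}^{(N-1)/2}\frac{\sin(2\pi aj/N)}{\sin(2\pi j/N)}=\Big(\frac aN\Big)\ .
\end{equation}
In all cases, then, $\chi_g(a)=\chi(a)\,a^{k/2}$ for odd $a$, and $\chi_g(a)^2=\varepsilon(a)\,a^k$ for all $a$. Also $\psi_{g^a}=\psi_g$ when $(a,N)=1$. It follows that $A_g=A^{(N)}$, and that $L/\kappa^2$ is the series \eqref{JSlift}.

Now $d_g=0$ for $N\le5$, and $d_g=11$ for $N=11$. Theorems \ref{main} and \ref{identity} give all the claims except $\Phi_0=\Delta_0^2$. For that, let $\phi_g$ be the value of $\phi$ at $g=g_{11}$. Comparing coefficients of $s^2$ in the formula for $\Delta_0^2$ gives
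\[
2\phi_g=-\frac{T_2\varphi}{\varphi}-\frac{11}2\,\varphi\ ,
\]
where $T_2\varphi$ denotes the coefficient of $s^2$ in $\Lift(\varphi)$. The right side is the twining genus of the class 11A \cite[\S2.2]{EH}. At $g=1$, the form $2\phi_g=2r+20+2r^{-1}+O(q)$ is the elliptic genus of K3. The square of the product \eqref{mainformula} is therefore the product that defines $\Phi_0$.
\end{proof}

The second formula in \eqref{eleven} is the conjecture of Eguchi and Hikami for the class 11A.

The superalgebra $\CG$ has the same denominator $\Delta_5$ as $\CG_1$, but it has additional boson-fermion pairs of simple roots. Some such enlargement is necessary: no action of $\BZ_5$ on the spaces $V_\mu$ of $\CG_1$ has twisted denominator $\Delta_1$. Indeed, in $\CG_1$ each time-like $V_\mu$ has a single parity. Its dimension is thus the modulus of a coefficient of the cusp form $\Delta_5$, and grows polynomially. On the other hand, for odd $m$ with $3m-1=10t$, the coefficient of $q^{3/2}r^{1/2}s^{m/2}$ in $\Delta_1$ is the coefficient of $q^{5t}$ in
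\[
\prod_{n\ge1}\frac{(1-q^{5n})^5}{1-q^n}\cdot\prod_{n\ge1}\frac1{(1-q^{5n})^{3}}\ .
\]
The first factor counts $5$-cores, so this coefficient is at least the number of partitions of $t$. It eventually exceeds $\dim V_\mu$ at $\mu=(1,0,\frac{m-1}2)$.

\subsection{The GKM superalgebra $\CG_7$}

Since $\Phi_1$ has no square root, we look for a superalgebra attached to $\Phi_1$ itself. In its product the real roots have exponent $2$, whereas real roots of a GKM superalgebra have multiplicity one. The rank four lattice resolves this: on setting $r_1=r_2=r$, the six roots \eqref{hexagon} become the three simple roots of $A_{1,II}$, each taken twice.

\begin{theorem}\label{seven}
Put $r_i=e(z_i)$, and write
\[
\vartheta(\tau,z_1)\,\vartheta(\tau,z_2)\,\frac{\eta(7\tau)^3}{\eta(\tau)^3}=\sum f_7(n,\ell_1,\ell_2)\,q^nr_1^{\ell_1}r_2^{\ell_2}\ .
\]
There is a GKM superalgebra $\CG_7$, with real simple roots \eqref{hexagon}, whose denominator is
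\begin{equation}\label{D7}
\sum_{n,m,a\ge1}\ \sum_{\ell_1,\ell_2}\Big(\frac a7\Big)\,f_7(nm,\ell_1,\ell_2)\,
\big(q^nr_1^{\ell_1}r_2^{\ell_2}s^m\big)^a\ .
\end{equation}
At $z_1=z_2$ this series is $\Phi_1$. It is also a twisted denominator of a GKM superalgebra with the same real roots and an action of $Spin(18)$.
\end{theorem}

\begin{proof}
In this proof $\bu=(u_1,\dots,u_{11})$, with $u_1=z_1$ and $u_2=z_2$. Put
\begin{gather*}
\Theta=\eta^{-9}\prod_{j=1}^{11}\vartheta(\tau,u_j)=\sum f'(n,\bl)\,q^n\bx^{\bl}\ ,\\
\phi'=-\frac{\Theta(2\tau,2\bu)+\frac12\Theta(\frac\tau2,\bu)+\frac12\Theta(\frac{\tau+1}2,\bu)}{\Theta(\tau,\bu)}
=\sum c'(n,\bl)\,q^n\bx^{\bl}\ .
\end{gather*}
Wang and Williams \cite[Theorem 1.3]{WW1} prove that the weight one additive lift of $\Theta$ is the Borcherds product of $\phi'$:
\begin{equation}\label{WW}
\sum_{n,m,a\ge1}\sum_{\bl}f'(nm,\bl)\,(q^n\bx^{\bl}s^m)^a
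=s\,\Theta\prod_{m\ge1,\ n\ge0}\ \prod_{\bl}(1-q^n\bx^{\bl}s^m)^{c'(nm,\bl)}\ .
\end{equation}

The triple product formula gives $\phi'=(\Theta_3-\Theta_4-\Theta_2)/2\eta^{12}$, where $\Theta_i=\vartheta_i(\tau,0)\prod_j\vartheta_i(\tau,u_j)$. In particular $\phi'=2+\sum_j(x_j+x_j^{-1})+O(q)$. The term $(\Theta_3-\Theta_4)/2\eta^{12}$ is the part of $\Theta_3/\eta^{12}$ with integral powers of $q$. Expand the theta functions of $u_1$ and $u_2$, and let $\alpha=(n,\ell_1,\ell_2,m)\in\Lambda$. The coefficient $K'(\alpha)$ of $q^{nm}r_1^{\ell_1}r_2^{\ell_2}$ in $\phi'$ is then the coefficient of $q^{-(\alpha,\alpha)/4}$ in
\[
\frac{\vartheta_3(\tau,0)\prod_{j\ge3}\vartheta_3(\tau,u_j)}{\eta^{12}}
-\frac{\vartheta_2(\tau,0)\prod_{j\ge3}\vartheta_2(\tau,u_j)}{2\,\eta^{12}}\ .
\]
The first term is $q^{-1/2}+O(1)$, has exponents in $\frac12\BZ$, and accounts for integral $\ell_i$. The second has exponents in $\frac34+\BZ_{\ge0}$, and accounts for half-integral $\ell_i$. Hence $K'(\alpha)$ depends only on the norm, equals $1$ at norm $2$, and vanishes at all other positive norms. Its coefficients are integers, since $\vartheta_2(\tau,0)$ is divisible by $2$. It is invariant under signed permutations of $u_3,\dots,u_{11}$, and its exponents are all integral or all half-integral. So it is a virtual character of $Spin(18)$.

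Proposition \ref{correction}(a) now gives a superalgebra with an action of $Spin(18)$. Its twisted denominator is \eqref{WW} divided by $\prod_{j\ge3}(x_j^{1/2}-x_j^{-1/2})$.

Let $u_3,\dots,u_{11}$ be $\frac27,\frac47,\frac67$, each taken three times. The $x_j^{1/2}$ are seventh roots of unity, which the Galois group permutes up to inversion. Proposition \ref{correction}(b) therefore applies and gives $\CG_7$. At this point $\Theta$, divided by the same factor, is $\vartheta(\tau,z_1)\vartheta(\tau,z_2)\eta(7\tau)^3/\eta(\tau)^3$. By \eqref{gauss}, the $a$-th term on the left of \eqref{WW} acquires the factor $\left(\frac a7\right)^3=\left(\frac a7\right)$. This proves \eqref{D7}. At $z_1=z_2$ it is the series \eqref{JSlift} for $N=7$.
\end{proof}

\section{Conclusion and Outlook}

The square roots of the CHL forms at $N=1,2,3,5,11$ are twisted denominators of a single superalgebra with $SO(10)$ symmetry. The sum side is the tangent of an additive lift, and it reduces to the lift itself exactly when the twist fixes a non-zero vector. The twists with integral characteristic polynomial give $419$ automorphic corrections of the Kac-Moody algebra of $A_{1,II}$. The model with $N=7$ is described by a superalgebra of rank four.

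Some related forms are not covered. The square root at $N=4$ has weight $3/2$ \cite{CG}, so it lies outside the family $\Delta_g$. We have no formula in weight $-1$, which corresponds to $N=23$. We have also worked throughout at the cusp used in \cite{GK}. The expansion that counts CHL dyons is taken at another cusp, where the real roots are different \cite{CD}.

Like $\CG_1$, our superalgebras are defined by generators and relations. The characters in \eqref{seeds} are those of $24$ free fermions in the Neveu-Schwarz and Ramond sectors. It would be interesting to find a bracket directly on spaces of such states, and to learn whether the continuous symmetry has a meaning for BPS states.

\appendix
\section{Theta functions and Hecke operators}

With $x=e(u)$, the four theta functions are
\begin{align*}
\vartheta&=\sum_{n\in\BZ+\frac12}(-1)^{n-\frac12}q^{n^2/2}x^n\ ,&
\vartheta_2&=\sum_{n\in\BZ+\frac12}q^{n^2/2}x^n\ ,\\
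\vartheta_3&=\sum_{n\in\BZ}q^{n^2/2}x^n\ ,&
\vartheta_4&=\sum_{n\in\BZ}(-1)^nq^{n^2/2}x^n\ .
\end{align*}
Under $u_j\mapsto u_j+\lambda\tau+\nu$, with $\lambda,\nu\in\BZ$, the function $\psi$ is multiplied by
\begin{equation}\label{elliptic}
(-1)^{\lambda+\nu}q^{-\lambda^2/2}x_j^{-\lambda}\ ,
\end{equation}
and each $T_i^2$ is multiplied by the square of this factor. Under $SL(2,\BZ)$, the function $\psi$ has weight zero, index $\frac12$ in each variable, and a character that is $-1$ on both standard generators. This is the sign character of $SL(2,\BZ/2)\cong S_3$.

Under $\tau\mapsto\tau+1$, we have $T_3^2\leftrightarrow-T_4^2$, while $T_2^2$ is fixed. Under $\tau\mapsto-1/\tau$, apart from the index factor, we have $T_2^2\leftrightarrow T_4^2$, while $T_3^2$ is fixed. Hence $\phi\in J_2$.

For $F\in J_2$ and any $m$, and for $\psi$ and odd $m$, define \cite{EZ,Maass}
\[
F|V_m=\frac1m\sum_{ad=m}\ \sum_{b\bmod d}F\Big(\frac{a\tau+b}d,a\bu\Big)\ ,\qquad
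\psi|V_m=\frac1m\sum_{ad=m}\ \sum_{b\bmod d}\psi\Big(\frac{a\tau+2b}d,a\bu\Big)\ .
\]
Carrying out the sum over $b$ gives
\[
\psi|V_m=\sum_{ad=m}\frac1a\sum_{n,\bl}f(nd,\bl)\,q^{an/2}\bx^{a\bl/2}\ ,
\]
and similarly for $F$. This proves \eqref{FJ}.

We claim that $\psi|V_m\in J_m$. The matrices $B=\left(\begin{smallmatrix}a&2b\\0&d\end{smallmatrix}\right)$ represent the integral matrices of determinant $m$ modulo $SL(2,\BZ)$ on the left, and each is the identity modulo $2$. For $\gamma\in SL(2,\BZ)$, write $B\gamma=\gamma'B'$ with $B'$ another representative. Then $\gamma'\equiv\gamma$ modulo $2$, so the sign character agrees on $\gamma$ and $\gamma'$. Thus $\psi|V_m$ has the same character as $\psi$, with index $m/2$.

Next put $\tau'=(a\tau+2b)/d$. Shifting $u_j$ by $\lambda\tau+\nu$ shifts $au_j$ by $d\lambda\tau'+a\nu-2b\lambda$. Since $a$ and $d$ are odd, this produces the $m$-th power of \eqref{elliptic}. These are the transformation laws of $\psi^m$, which proves the claim. The same argument, without signs, gives $F|V_m\in J_{2m}$.

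\section{Modularity at level $N'$}

We use Borcherds' theorem \cite[Theorem 13.3]{Bor98} in its form for Jacobi forms \cite{Gr24}. It says that the product attached to a weak Jacobi form of weight zero, with even positive-definite lattice index and integer coefficients, converges for large $\mathrm{Im}\,\tau$ and $\mathrm{Im}\,\sigma$, and continues to a meromorphic modular form on the tube domain. The Jacobi group acts on it by the character of its leading Fourier-Jacobi coefficient.

For $\phi$ the lattice is $6A_1$, the product is $P$, and the domain is $\mathrm{Im}\,\tau\,\mathrm{Im}\,\sigma>\sum(\mathrm{Im}\,u_j)^2$. Let $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in SL(2,\BZ)$, and put $\omega=c\tau+d$ and $\bu^2=\sum u_j^2$. For integral $\boldsymbol\lambda,\boldsymbol\nu$ and $h$, we have
\begin{align}
P\big(\gamma\tau,\ \bu/\omega,\ \sigma-c\,\bu^2/\omega\big)&=\pm P(\tau,\bu,\sigma)\ ,\label{B1}\\
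P\big(\tau,\ \bu+\boldsymbol\lambda\tau+\boldsymbol\nu,\ \sigma+2\boldsymbol\lambda\cdot\bu+\boldsymbol\lambda^2\tau+h\big)&=\pm P(\tau,\bu,\sigma)\ .\label{B2}
\end{align}
By \eqref{P}, signed permutations of the $u_j$ also change $P$ by at most a sign.

Let $\det(1-tg)$ be integral, and let $g$ correspond to $(u_1,\dots,u_5)=\ba\in\mathbb Q^5$. We take $a_j=0$ for the $v=\frac12\dim\ker(1-g)$ indices with $x_j=1$. The slice $(u_1,\dots,u_5)=\ba$ is a copy of $\BH_2$. The meromorphic function $P/\kappa$ is holomorphic near the points of this slice where the product converges. Its restriction $\Delta_g$ is therefore meromorphic on $\BH_2$.

Let $N'$ be a positive integer with $N'\ba\in\BZ^5$ and $N'\ba^2\in\BZ$. For $g_N$, the values listed in the proof of Corollary \ref{chl} show that $N'=N$ will do. Suppose that $N'|c$, and let $\boldsymbol\epsilon$ be supported on the $v$ vanishing coordinates of $\ba$. Applying \eqref{B1}, and then \eqref{B2} with $\boldsymbol\lambda=(0,c\ba)$, gives
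\begin{align*}
P\Big(\gamma\tau,\frac z\omega,\ba+\frac{\boldsymbol\epsilon}\omega,\sigma-\frac{c(z^2+\boldsymbol\epsilon^2)}\omega\Big)
&=\pm P(\tau,z,\omega\ba+\boldsymbol\epsilon,\sigma+c\,\omega\,\ba^2)\\
&=\pm P(\tau,z,d\ba+\boldsymbol\epsilon,\sigma-cd\,\ba^2)\\
&=\pm P(\tau,z,\ba+\boldsymbol\epsilon,\sigma)\ .
\end{align*}
In the last step, $c\,\ba^2$ is an integer. Moreover $d$ is prime to the order of $g$, so $d\ba$ is a signed permutation of $\ba$ modulo $\BZ^5$. As $\boldsymbol\epsilon\to0$, the ratio $\kappa(\ba+\boldsymbol\epsilon/\omega)/\kappa(\ba+\boldsymbol\epsilon)$ tends to $\omega^{-v}$. Hence
\[
\Delta_g\big(\gamma\tau,\ z/\omega,\ \sigma-cz^2/\omega\big)=\pm(c\tau+d)^v\,\Delta_g(\tau,z,\sigma)\ .
\]
The Heisenberg group in $z$ acts by signs, by \eqref{B2}, and $\Delta_g$ is symmetric under $\tau\leftrightarrow\sigma$. These three kinds of transformation generate the group $\Gamma_0^{(2)}(N')$ of integral symplectic matrices whose lower left block vanishes modulo $N'$ \cite{AI}. This completes the proof of Theorem \ref{orbifolds}.

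\section{Explicit formula for $\Delta_0(\mathbf Z)$}

Put $R_j=r^{j/2}-r^{-j/2}$. At $N=11$ the additive seed is
\[
q^{1/2}\,(R_1-qR_3+q^3R_5-\cdots)\,(1+2q+5q^2+10q^3+20q^4+\cdots)\ .
\]
Since $\left(\frac3{11}\right)=1$, the coefficient of $(qs)^{3/2}$ in $A^{(11)}$ is $20R_1-\frac{29}3R_3+2R_5$. The cubic term of \eqref{tan} adds $\frac{11}3R_1^3=\frac{11}3R_3-11R_1$, which removes the fraction. Thus
\[
\frac{\Delta_0}{(qs)^{1/2}}=R_1+(q+s)(2R_1-R_3)+(q^2+s^2)(5R_1-2R_3)+qs\,(9R_1-6R_3+2R_5)+\cdots\ .
\]
On the product side, \eqref{seeds} gives $\phi_{g_{11}}=\phi^{(0)}+q\,\phi^{(1)}+\cdots$, with
\[
\phi^{(0)}=r-1+r^{-1}\ ,\qquad \phi^{(1)}=-r^2+2r-2+2r^{-1}-r^{-2}\ .
\]
The coefficient of $qs$ is then $R_1\big((\phi^{(0)})^2-\phi^{(1)}\big)=9R_1-6R_3+2R_5$, in agreement with the sum side.

\end{document}
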